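\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}{\alpha_i^{\vee}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Conn}{Conn}

\begin{document}
\title{Admissible Paths, Crystals, and MV Cycles in Kac--Moody Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torres proved that readable galleries of type C give MV cycles, compatibly with the root operators. We extend this to all Kac--Moody algebras and to a class of \emph{admissible} paths which, already in finite type, is larger than the class of integral paths of Baumann, Gaussent and Littelmann. To do so we construct the crystal structure and the product of MV cycles for an arbitrary generalised Cartan matrix. In type C we also decide, for every torus fixed point of the Bott--Samelson resolution, whether its cell gives an MV cycle of the expected type.
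\end{abstract}
\maketitle

\section{Introduction}
This paper is about the passage from Littelmann's path model to the cycles of Mirkovi\'c and Vilonen. We carry it out for all Kac--Moody algebras and study the paths for which it fails.

\subsection{}
Let $G$ be a complex connected reductive group with affine Grassmannian $\mathcal G$. For a dominant coweight $\lambda$, the MV cycles in the Schubert variety $X_\lambda\subset\mathcal G$ \cite{MV} form a crystal $\ZZ(\lambda)$, isomorphic to the crystal $B(\lambda)$ of the dual group $G^\vee$ \cite{BrG}. A combinatorial gallery $\delta$, with endpoint $\mu_\delta$, determines a Bott--Samelson variety, a map $\pi$ from it to $\mathcal G$, and a Bia{\l}ynicki-Birula cell $C_\delta$. If $\delta$ is an LS gallery, then $\ov{\pi(C_\delta)}$ is an MV cycle by Gaussent--Littelmann \cite{GL}, and this assignment respects the root operators by Baumann--Gaussent \cite{BaG}.

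\subsection{}
Gaussent, Littelmann and Nguyen \cite{GLN} obtained MV cycles from all one-skeleton galleries in type A. For $G^\vee=\mathrm{Sp}(2n,\CC)$, Torres \cite[Theorem 6.2]{To} treated \emph{readable} galleries. If $\delta$ is readable and $\delta^+$ is the highest element of its component, then $\ov{\pi(C_\delta)}\in\ZZ(\mu_{\delta^+})$. The resulting map is a morphism of crystals, and its fibres are the plactic classes.

Baumann, Gaussent and Littelmann \cite[\S4]{BGL} later constructed such a morphism for every reductive group. Their paths are \emph{integral}: along every path of the component, all local minima of all simple roots are integers. This is the closest earlier result.

\subsection{}
Less is known in Kac--Moody type. Braverman, Finkelberg and Gaitsgory \cite{BFG} realised $B(\infty)$ on the central fibres of zastava spaces, under conjectures which they proved in finite and untwisted affine type. Muthiah \cite{Mu} made their operators explicit, and Nakajima \cite{Na} treated affine type A through bow varieties. Gaussent and Rousseau \cite{GR} parametrised the segments in the masure that retract onto an LS path, and Bozec and Gaussent \cite{BoG} related paths to affine MV polytopes. For symmetrisable groups, Bouthier and Vasserot \cite{BV} found the dimension of the MV intersections and the number of their top-dimensional components, by counting points. We know of no earlier crystal structure on these components in general, nor of a Kac--Moody version of the theorems in \cite{To,BGL}.

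\subsection{Results}
Fix any generalised Cartan matrix. To a piecewise linear path $\delta$ we attach an irreducible set $Z(\delta)$, which encodes $\ov{\pi(C_\delta)}$ when $G$ is reductive and $\delta$ is a gallery. We prove the following.
\begin{enumerate}
\item The MV cycles of type $\lambda$ form a highest weight crystal, isomorphic to $B(\lambda)$ in the symmetrisable case. The closure of a product of MV cycles is an MV cycle (Section \ref{s:mv} and Remark \ref{r:LS}).
\item On \emph{admissible} paths, $\delta\mapsto Z(\delta)$ is a morphism of crystals and of monoids into the set of MV cycles, and its fibres are the plactic classes (Theorem \ref{main}). This contains the results of \cite{To,BGL} just quoted. Admissible paths may have non-integral minima, and their components need not contain a dominant path.
\item Admissible paths are built from \emph{tame} ones, and for these there is a converse. A tame path gives an MV cycle if and only if its component contains a path along which every positive root stays above $-1$ (Theorem \ref{main}f).
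\item Let $G^\vee=\mathrm{Sp}(2n,\CC)$ and let $\delta$ be \emph{any} gallery of the type of a concatenation of fundamental galleries. Then $\ov{\pi(C_\delta)}$ contains the MV cycle predicted by the crystal. It belongs to $\ZZ(\mu_{\delta^+})$ if and only if a finite list of explicit inequalities holds (Theorem \ref{typeC}).
\end{enumerate}
Example \ref{ex:question} gives a negative answer to the question on arbitrary dominant galleries in \cite[\S3.3]{To}.

Two points are left open. In infinite type our MV cycles are the components of top dimension, and we do not decide whether there are other components. Also, we prove that $Z$ is injective on connected components only for globally integral paths (Definition \ref{d:adm}) and for the admissible galleries in (4).

The proof uses neither tableaux nor the theorem for LS galleries. We borrow the reduction to semisimple rank one from \cite{BrG}, the maps $\tau_\theta$ below from the geometric crystals of Berenstein and Kazhdan \cite{BK}, and the idea of moving a negative root subgroup along a path from \cite{BaG,BGL}. We apply these to subsets of the loop group of a Borel subgroup, multiplying on both sides. Only minimal parabolic subgroups then occur, and these are pro-algebraic in every type.

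\subsection{}
Section \ref{s:prel} defines MV cycles and Section \ref{s:paths} defines admissible paths. Section \ref{s:rank} contains the rank one calculations, from which Section \ref{s:mv} builds the crystal of MV cycles. The main theorem is deduced in Section \ref{s:main} from two propositions, whose proofs occupy Section \ref{s:proofs}. Section \ref{s:C} deals with type C. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Let $I$ be a finite set and let $X,X^\vee$ be dual lattices. Fix linearly independent families $(\alpha_i)_{i\in I}$ in $X$ and $(\av)_{i\in I}$ in $X^\vee$ such that $(\la\alpha_j,\av\ra)$ is a generalised Cartan matrix. If $\lambda-\mu=\sum n_i\av$ with all $n_i\in\mathbb Z_{\ge0}$, we write $\mu\le\lambda$ and $|\lambda-\mu|=\sum n_i$.

Let $\mathfrak g$ be the Kac--Moody algebra in the sense of \cite{Kac}, with Cartan subalgebra $X^\vee\otimes\CC$ and generators $\mathbf e_i,\mathbf f_i$. Let $\Phi^+$ be its set of positive roots, real and imaginary, and let $T$ be the torus with character lattice $X$. We use the pro-algebraic groups (see \cite[Ch.~6]{Ku})
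\[
U=\exp\prod_{\beta\in\Phi^+}\mathfrak g_\beta,\qquad B=UT,\qquad U^i=\exp\prod_{\beta\in\Phi^+\setminus\{\alpha_i\}}\mathfrak g_\beta,\qquad P_i=U^i\rtimes L_i .
\]
Here $L_i$ is the reductive group generated by $T$, $x_i(c)=\exp(c\mathbf e_i)$ and $y_i(c)=\exp(c\mathbf f_i)$. In it we have
\begin{equation}\label{sl2}
y_i(c)x_i(a)=x_i(a/\theta)\,\theta^{-\av}\,y_i(c/\theta)\qquad\text{if }\theta=1+ac\ne0 .
\end{equation}
For dominant $\omega\in X$, let $V_\omega$ be the irreducible module of \emph{lowest} weight $-\omega$, with lowest weight vector $v_\omega$ and graded dual $V_\omega^*$. The matrix coefficients $g\mapsto\la\xi,gv\ra$, for $\xi\in V_\omega^*$ and $v\in V_\omega$, are regular on each $P_i$.

Put $\OO=\CC[[t]]$ and $\KK=\CC(\!(t)\!)$, with valuation $\val$. For $\mu\in X^\vee$ let
\[
S_\mu=U(\KK)\,t^\mu\,T(\OO)\subset B(\KK).
\]
For $b=uh$ with $u\in U(\KK)$ and $h\in T(\KK)$, put $\chi_i(b)=\alpha_i(h)$ and define $a_i(b)\in\KK$ by $u\in U^i(\KK)x_i(a_i(b))$. Then
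\begin{equation}\label{cocycle}
a_i(bb')=a_i(b)+\chi_i(b)a_i(b').
\end{equation}

\subsection{Bounded sets and their dimension}
Let $H$ be an affine scheme over $\CC$. The coefficients of the Laurent series $f(g)$, for $f\in\CC[H]$, are functions of $g\in H(\KK)$. The closed subsets of $H(\KK)$ are by definition those cut out by polynomials in these functions. A subset is \textbf{bounded} if each $\val f$ is bounded below on it; its closure is then bounded too.

On bounded sets, morphisms defined over $\KK$ are polynomial in the coefficients, hence continuous. Continuity persists if we also divide by functions of constant valuation. A Cartesian product of irreducible sets is irreducible. For bounded $R,R'\subset P_i(\KK)$ we write
\[
R\approx R'\quad\text{if}\quad\ov R=\ov{R'}.
\]
This relation is compatible with products and with bounded unions.

Let $H$ be $B$ or $P_i$. It is the inverse limit of the algebraic groups $H'=H/N$, where $N$ runs through the closed normal subgroups of finite codimension that lie in the pro-unipotent radical. For bounded $R\subset H(\KK)$, let $\dim R$ be the supremum, over all $H'$, of the dimension of the closure of the image of $R$ in the ind-variety $H'(\OO)\backslash H'(\KK)$.

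A \textbf{cycle} of weight $\mu$ is a closed, bounded, irreducible subset $Z\subset S_\mu$. We put
\[
\eps_i(Z)=-\min_{b\in Z}\val a_i(b),\qquad \ph_i(Z)=\eps_i(Z)+\la\alpha_i,\mu\ra .
\]
By \eqref{cocycle}, $\eps_i(Z)\ge0$ if $B(\OO)Z=Z$, and $\ph_i(Z)\geq0$ if $ZB(\OO)=Z$.

\begin{lem}\label{l:dim}
A cycle has the same dimension in $B(\KK)$ and in $P_i(\KK)$. Moreover:
\begin{enumerate}
\item[a.] For bounded $R\subset P_i(\KK)$ and $n\in\mathbb Z$, we have $\dim\ov{P_i(\OO)R}=\dim R$ and $\dim R\,y_i(\CC t^n)\le\dim R+1$.
\item[b.] If $Z,Z'$ are cycles of different weights and $Z\subset\ov{P_i(\OO)Z'}$, then $\dim Z+1\le\dim Z'$.
\item[c.] If $Z\subsetneq Z'$ are cycles stable under left multiplication by $B(\OO)$, then $\dim Z+1\le\dim Z'$.
\end{enumerate}
\end{lem}

\subsection{MV cycles}
Let $\lambda,\mu\in X^\vee$ with $\lambda-\mu\in\sum\mathbb Z\av$. Consider the inequalities
\begin{equation}\label{bound}
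\val\la\xi,bv\ra\ \ge\ -\la\omega,\lambda\ra\qquad(\omega\text{ dominant},\ \xi\in V_\omega^*,\ v\in V_\omega).
\end{equation}
Let $F^\lambda_\mu$ be the set of $b\in S_\mu$ that satisfy those with $v=v_\omega$. For dominant $\lambda$, let $M^\lambda_\mu\subset F^\lambda_\mu$ be the set of $b\in S_\mu$ that satisfy all of them. Both sets are closed. Both systems of inequalities are preserved by left multiplication by $P_i(\OO)$. On the right, the first is preserved by $y_i(\KK)$ and the second by $P_i(\OO)$.

\begin{lem}\label{l:bdd}
The set $F^\lambda_\mu$ is bounded, and it is empty unless $\mu\le\lambda$. We have $F^\lambda_\lambda=B(\OO)t^\lambda$, and this equals $M^\lambda_\lambda$ if $\lambda$ is dominant.
\end{lem}

Lemmas \ref{l:dim} and \ref{l:bdd} are proved in the appendix.

\begin{defn}
An \textbf{MV cycle} of type $\lambda$ and weight $\mu$ is an irreducible component of $M^\lambda_\mu$ of dimension $|\lambda-\mu|$. These form the set $\ZZ(\lambda)_\mu$. We put $\ZZ(\lambda)=\bigsqcup_\mu\ZZ(\lambda)_\mu$ and $\ZZ=\bigcup_\lambda\ZZ(\lambda)$.
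\end{defn}

Since $B(\OO)$ is irreducible, an MV cycle is stable under it on both sides.

\begin{rem}\label{r:finite}
For reductive $G$ this is the usual notion. On $G(\OO)t^{\nu}G(\OO)$, with $\nu$ dominant, the least valuation of a matrix coefficient of $V_\omega$ is $-\la\omega,\nu\ra$. So $b\mapsto[b]\in\mathcal G$ makes $M^\lambda_\mu$ a trivial $B(\OO)$-bundle over $U(\KK)[t^\mu]\cap X_\lambda$. Inversion identifies $B(\OO)\backslash M^\lambda_\mu$ with $U(\KK)[t^{-\mu}]\cap X_{-w_0\lambda}$, which has pure dimension $|\lambda-\mu|$ by \cite[Theorem 3.2]{MV}. Hence every component of $M^\lambda_\mu$ is an MV cycle, and $Z\mapsto\ov{[Z]}$ is a bijection onto the usual MV cycles. For infinite type see Remark \ref{r:KM}.
\end{rem}

\section{Crystal structure on paths. Admissible paths}\label{s:paths}

\subsection{Root operators}
Our crystals have weights in $X^\vee$, and $\eps_i,\ph_i$ count how often $e_i,f_i$ can be applied. A morphism preserves weights and commutes with the root operators, including their vanishing. We write $\Conn(\delta)$ for the connected component of $\delta$, and call an element \textbf{highest} if all $e_i$ kill it. In a tensor product, $f_i$ acts on the first factor of $b_1\otimes b_2$ if $\ph_i(b_1)>\eps_i(b_2)$, and on the second otherwise.

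A \textbf{path} is a piecewise linear map $\delta\colon[0,1]\to\mathbb A=X^\vee\otimes\mathbb R$, up to reparametrisation, with $\delta(0)=0$ and $\mu_\delta:=\delta(1)\in X^\vee$. A one-skeleton gallery is a path. We use the gallery operators of \cite{GL}, as in \cite[Definition 3.1]{To}.

Let $h(s)=\la\alpha_i,\delta(s)\ra$, and let $m$ be the least \emph{integer} value of $h$. If $h(1)=m$, put $f_i\delta=0$. Otherwise let $p$ be the last time at which $h=m$, and $q$ the first later time at which $h=m+1$. With $\sigma_m(x)=x-(\la\alpha_i,x\ra-m)\av$, put
\begin{equation}\label{fi}
(f_i\delta)(s)=\begin{cases}\delta(s)&s\le p,\\ \sigma_m\delta(s)&p\le s\le q,\\ \delta(s)-\av&s\ge q.\end{cases}
\end{equation}
The operator $e_i$ is the inverse partial map; it is defined when $m<0$. Paths thus form a crystal with $\wt\delta=\mu_\delta$, $\eps_i(\delta)=-m$ and $\ph_i(\delta)=h(1)-m$. Locating $p$ in a concatenation shows that $\delta\otimes\eta\mapsto\delta*\eta$ is a morphism of crystals.

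\subsection{Admissible paths}
\begin{defn}\label{d:adm}
An arrow $\delta\to f_i\delta$ is \textbf{exact} if the minimum of $\alpha_i$ is an integer along both $\delta$ and $f_i\delta$. Equivalently, $h\ge m$ on $[0,1]$ and $h\ge m+1$ on $[q,1]$. A path $\delta$ is
\begin{itemize}
\item \textbf{tame} if all arrows in $\Conn(\delta)$ are exact;
\item \textbf{globally integral} if the minimum of every $\alpha_i$ along every path of $\Conn(\delta)$ is an integer;
\item \textbf{almost dominant} if $\la\beta,\delta(s)\ra>-1$ for all $s$ and all $\beta\in\Phi^+$;
\item \textbf{admissible} if it is a concatenation of tame paths, each of which has an almost dominant path in its component.
\end{itemize}
Two admissible paths are \textbf{equivalent} if the same product of operators $e_i$ takes them to almost dominant paths with a common endpoint.
\end{defn}

Globally integral paths are tame. The globally integral paths and the admissible paths are each stable under concatenation and under the root operators. A highest globally integral path is dominant, so for such paths our equivalence is the plactic equivalence used in \cite{To}.

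\begin{ex}\label{ex:int}
If all local minima of $h$ are integers, then $h$ is monotone on $[p,q]$ and \eqref{fi} is Littelmann's operator \cite{Li}. So the integral paths of \cite{BGL} are globally integral. In finite type the root operators preserve length, so every component has a highest element, and these paths are admissible. The readable galleries of \cite{To} are concatenations of LS galleries of fundamental type and of dominant galleries that end at $0$. They are therefore globally integral and admissible as well.
\end{ex}

\section{Rank one calculations}\label{s:rank}
Fix $i\in I$ and put $Y_n=y_i(t^n\OO)$. In this section $a_i$ is assumed not to vanish identically on the cycles considered.

Let $b\in B(\KK)$ with $a=a_i(b)\ne0$, and let $\theta\in\KK^\times$. Following \cite{BK}, set
\begin{equation}\label{tau}
\tau_\theta(b)=y_i(c)\,b\,y_i(d),\qquad c=\frac{\theta-1}{a},\qquad d=\frac{(\theta^{-1}-1)\chi_i(b)}{a}.
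\end{equation}
By \eqref{sl2}, $\tau_\theta(b)$ lies in $B(\KK)$, its torus part is $\theta^{-\av}$ times that of $b$, and $a_i(\tau_\theta b)=a/\theta$. Substituting these into \eqref{tau} gives $\tau_{\theta'}\tau_\theta=\tau_{\theta'\theta}$.

Let $Z$ be a cycle of weight $\mu$, and write $\eps=\eps_i(Z)$ and $\ph=\ph_i(Z)$. Let $Z^\circ$ be the dense open subset on which $\val a_i=-\eps$. For $b\in Z^\circ$ we have
\begin{equation}\label{valcd}
\val c=\eps+\val(\theta-1),\qquad\val d=\ph+\val(\theta^{-1}-1).
\end{equation}
For $k\in\mathbb Z$ define
\[
Z[k]=\ov{\{\tau_\theta(b):b\in Z^\circ,\ \val\theta=k\}} .
\]
The map $(\theta,b)\mapsto\tau_\theta(b)$ is continuous on $t^k\OO^\times\times Z^\circ$. Hence $Z[k]$ is a cycle of weight $\mu-k\av$, and
\[
\eps_i(Z[k])=\eps+k,\qquad\ph_i(Z[k])=\ph-k,\qquad Z\subset Z[0],\qquad Z[k][l]=Z[k+l].
\]
If $Z\subset Z'$ and $\eps_i(Z)=\eps_i(Z')$, then $Z[k]\subset Z'[k]$. From \eqref{valcd} and the invariance properties of \eqref{bound} we obtain
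\begin{equation}\label{stay}
\begin{aligned}
Z\subset F^\lambda_\mu,\quad \eps\ge0,\quad -\eps\le k\quad&\Longrightarrow\quad Z[k]\subset F^\lambda_{\mu-k\av},\\
Z\subset M^\lambda_\mu,\quad \eps,\ph\ge0,\quad -\eps\le k\le\ph\quad&\Longrightarrow\quad Z[k]\subset M^\lambda_{\mu-k\av}.
\end{aligned}
\end{equation}

\begin{lem}\label{l:sat}
If $Z[0]=Z$, then $Y_{\eps+k}Z\approx ZY_{\ph+k}$ for all $k\ge0$.
\end{lem}
\begin{proof}
Fix $b\in Z^\circ$ and let $\theta$ run through $\OO^\times\cap(1+t^k\OO)$. Then $c$ and $d$ run through dense subsets of $t^{\eps+k}\OO$ and $t^{\ph+k}\OO$, and $\tau_\theta(b)\in Z$. The two inclusions follow from
\begin{equation}\label{two}
y_i(c)\,b=\tau_\theta(b)\,y_i(-d),\qquad b\,y_i(d)=y_i(-c)\,\tau_\theta(b).
\end{equation}
\end{proof}

Condition (ii) of the next lemma is a two-sided form of the formula for the crystal operators found in \cite{BaG}; compare \cite{Mu}.

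\begin{lem}\label{l:arrow}
Let $Z'$ be a cycle of weight $\mu-\av$ with $\eps_i(Z')=\eps+1$. The following are equivalent:
\[
\text{(i)}\quad Z'=Z[1]\ \text{ and }\ Z=Z'[-1];\qquad\qquad\text{(ii)}\quad ZY_{\ph-1}\approx Y_\eps Z'.
\]
When they hold we write $Z\xrightarrow{i}Z'$. If in addition $\eps\ge0$, then $\dim Z'=\dim Z+1$.
\end{lem}
\begin{proof}
If $b\in Z^\circ$ and $\val\theta=1$, then $\val c=\eps$, and $d$ takes all values of valuation $\ph-1$. If $b\in Z'^\circ$ and $\val\theta=-1$, then $\val d=\ph-1$, and $c$ takes all values of valuation $\eps$. So (i) implies (ii) by \eqref{two}.

For the converse, note that $g=b\,y_i(d)\mapsto b$ is continuous on bounded subsets of $S_\mu y_i(\KK)$. Indeed, choose $\omega$ with $\la\omega,\av\ra>0$, and let $\xi$ be the coordinate along $v_\omega$. Then $\la\omega,\av\ra\,d=\la\xi,g\mathbf e_iv_\omega\ra/\la\xi,gv_\omega\ra$, and the denominator has constant valuation. Consequently, if $b\in S_\mu$ and $b\,y_i(d)\in\ov{ZY_{\ph-1}}$, then $b\in Z$. Taking inverses gives the analogous statement for $\ov{Y_\eps Z'}$.

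Now (ii) and \eqref{two} yield $Z[1]\subset Z'$ and $Z'[-1]\subset Z$. Therefore
\[
Z\subset Z[1][-1]\subset Z'[-1]\subset Z,\qquad Z'\subset Z'[-1][1]\subset Z[1]\subset Z',
\]
which is (i).

Finally let $\eps\ge0$, so that $Y_\eps\subset P_i(\OO)$. By (i) we have $Z[0]=Z$. Lemmas \ref{l:dim}a and \ref{l:sat} give
\[
\dim Z'=\dim ZY_{\ph-1}\le\dim ZY_\ph+1=\dim Y_\eps Z+1=\dim Z+1 .
\]
The reverse inequality is Lemma \ref{l:dim}b, because $Z\subset\ov{Y_\eps Z'}$.
\end{proof}

\section{The crystal of MV cycles}\label{s:mv}
The symbols $Y_n$ and $Z[k]$ always refer to the index $i$ under discussion.

\subsection{Root operators}
\begin{lem}\label{l:top}
Let $Z$ be a cycle of weight $\mu$ with $B(\OO)Z=Z$. Suppose that for each $i$ there is an $n$ with $Y_0Z\approx ZY_n$. Then $Z=B(\OO)t^\mu$.
\end{lem}
\begin{proof}
Fix $\omega$. Let $\Lambda$ be the space of all $\xi\in V_\omega^*$ such that $\val\la\xi,gv_\omega\ra\ge-\la\omega,\mu\ra$ for all $g\in Z$. It contains the coordinate along $v_\omega$.

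Let $\xi\in\Lambda$. The inequality is a closed condition and $y_i$ fixes $v_\omega$, so it holds on $\ov{ZY_n}\supset Y_0Z$. Thus $\xi\circ y_i(c)\in\Lambda$ for all $c\in\CC$, whence $\xi\circ\mathbf f_i\in\Lambda$. As $V_\omega$ is irreducible, it follows that $\Lambda=V_\omega^*$. So $Z\subset F^\mu_\mu=B(\OO)t^\mu$, and equality holds because $B(\OO)Z=Z$.
\end{proof}

\begin{thm}\label{t:crystal}\leavevmode
\begin{enumerate}
\item[a.] Every irreducible subset of $F^\lambda_\mu$ has dimension at most $|\lambda-\mu|$. Every $Z\in\ZZ(\lambda)_\mu$ is a component of $F^\lambda_\mu$ and satisfies $Z[0]=Z$ for all $i$.
\item[b.] For $Z\in\ZZ(\lambda)$ put $\tilde e_iZ=Z[-1]$ if $\eps_i(Z)>0$ and $\tilde f_iZ=Z[1]$ if $\ph_i(Z)>0$, and let these be $0$ otherwise. Then $\ZZ(\lambda)$ is a connected crystal whose only highest element is $B(\OO)t^\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
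a. We use induction on $|\lambda-\mu|$. It suffices to consider a component $Z$ of $F^\lambda_\mu$. By maximality $B(\OO)Z=Z$, so $\eps_i(Z)\ge0$. By maximality and \eqref{stay}, $Z[0]=Z$ for every $i$.

If all $\eps_i(Z)$ vanish, Lemmas \ref{l:sat} and \ref{l:top} give $Z=B(\OO)t^\mu$, which has dimension $0$. If $\eps_i(Z)>0$, then $Z[-1]\subset F^\lambda_{\mu+\av}$ and $Z[-1]\xrightarrow{i}Z$. Hence $\dim Z=\dim Z[-1]+1\le|\lambda-\mu|$. By this bound and Lemma \ref{l:dim}c, an MV cycle is a component of $F^\lambda_\mu$.

b. Let $Z\in\ZZ(\lambda)_\mu$, and let $k=\pm1$ satisfy $-\eps_i(Z)\le k\le\ph_i(Z)$. We show that $Z[k]\in\ZZ(\lambda)$.

The cycle $Z'=\ov{B(\OO)Z[k]}$ lies in $M^\lambda_{\mu-k\av}$ by \eqref{stay}, and has dimension $|\lambda-\mu|+k$ by Lemma \ref{l:arrow}. By part a and Lemma \ref{l:dim}c it is an MV cycle. Since $\eps_i(Z[k])\ge0$, formula \eqref{cocycle} gives $\eps_i(Z')=\eps_i(Z[k])$. Therefore
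\[
Z=Z[k][-k]\subset Z'[-k]\subset M^\lambda_\mu .
\]
So $Z=Z'[-k]$ by maximality, and $Z[k]=Z'[0]=Z'$.

The crystal axioms now follow from the formulas for $Z[k]$. A highest element of weight $\mu$ equals $B(\OO)t^\mu$, as in part a. It has dimension $0$, so $\mu=\lambda$. All weights are $\le\lambda$, so every element can be raised to this one.
\end{proof}

The operators do not depend on $\lambda$, so the sets $\ZZ(\lambda)$ are disjoint. We will use the following immediate consequence of part b.
\begin{equation}\label{transfer}
\parbox{0.85\textwidth}{Let $Z\xrightarrow{i}Z'$ with $\eps_i(Z)\ge0$ and $\ph_i(Z)\ge1$. If one of $Z,Z'$ lies in $\ZZ(\lambda)$, then both do, and $Z'=\tilde f_iZ$.}
\end{equation}

\begin{rem}
For reductive $G$ this is the crystal of \cite{BrG}. There, two cycles of type $\lambda$ lie on one $i$-string exactly when their $L_i(\OO)$-saturations in $\mathcal G$ have the same closure. Lemma \ref{l:arrow}(ii) shows that $Z$ and $\tilde f_iZ$ have this property.
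\end{rem}

\begin{rem}\label{r:KM}
Let $K$ be the subgroup of the completed Kac--Moody group over $\KK$ generated by the $P_i(\OO)$. Then $Kt^\lambda K\cap S_\mu$ lies in $M^\lambda_\mu$. It meets every member of $\ZZ(\lambda)_\mu$ in a dense subset, by \eqref{tau} and induction on $|\lambda-\mu|$. So our MV cycles are the closures of the top-dimensional components of $Kt^\lambda K\cap S_\mu$. Up to transposition and the choice of completion, $B(\OO)\backslash(Kt^\lambda K\cap S_\mu)$ is the finite-dimensional intersection studied in \cite{BV}.

Likewise, $B(\OO)\backslash F^\lambda_\mu$ is the set of maps $u\colon\mathbb P^1\setminus\{0\}\to U$ with $u(\infty)=1$ such that each $uv_\omega$ has a pole of order at most $\la\omega,\lambda-\mu\ra$. This is the central fibre of the zastava space. Part a is thus the dimension estimate needed in \cite{BFG}, now for any generalised Cartan matrix.
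\end{rem}

\subsection{Products}
For reductive groups, versions of the next statement appear in \cite{BrG}, \cite[\S3.3]{XZ} and \cite{BGL}.

\begin{prop}\label{p:prod}
The rule $Z_1\otimes Z_2\mapsto\ov{Z_1Z_2}$ defines a morphism of crystals $\ZZ(\lambda_1)\otimes\ZZ(\lambda_2)\to\ZZ$.
\end{prop}
\begin{proof}
The set $Z=\ov{Z_1Z_2}$ is a cycle, and its weight is the sum of the two weights. Fix $i$. Write $\eps,\ph$ for the invariants of $Z$, and $\eps',\ph'$ and $\eps'',\ph''$ for those of $Z_1$ and $Z_2$. The two terms of \eqref{cocycle} do not cancel generically, because left multiplication by $T(\CC)$ preserves $Z_2$ and rescales $a_i$. Hence, with $n=\max(\ph',\eps'')$,
\[
\eps=\eps'+n-\ph',\qquad\ph=\ph''+n-\eps''.
\]
These are also the invariants of $Z_1\otimes Z_2$. Lemma \ref{l:sat} gives
\begin{equation}\label{prodsat}
Y_\eps Z_1Z_2\approx Z_1Y_nZ_2\approx Z_1Z_2Y_\ph .
\end{equation}
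If $\ph>0$, then Lemmas \ref{l:sat} and \ref{l:arrow} give
\begin{align*}
Z_1Z_2Y_{\ph-1}&\approx Z_1Y_{\ph'-1}Z_2\approx Y_\eps(\tilde f_iZ_1)Z_2&&\text{if }\ph'>\eps'',\\
Z_1Z_2Y_{\ph-1}&\approx Z_1Y_{\eps''}(\tilde f_iZ_2)\approx Y_\eps Z_1(\tilde f_iZ_2)&&\text{if }\ph'\le\eps''.
\end{align*}
So every $i$-arrow of the tensor product is sent to a relation $\xrightarrow{i}$.

The weights of the tensor product are $\le\lambda_1+\lambda_2$, so each component has a highest element, whose weight $\mu$ is dominant. By \eqref{prodsat} and Lemma \ref{l:top}, its image is $B(\OO)t^\mu\in\ZZ(\mu)$. Now apply \eqref{transfer} along the arrows.
\end{proof}

\section{Admissible paths and MV cycles}\label{s:main}
For $x\in\mathbb A$ put
\[
\mathfrak u_x=\prod_{\beta\in\Phi^+}\mathfrak g_\beta\otimes t^{\lceil\la\beta,x\ra\rceil}\OO,\qquad U_x=\exp\mathfrak u_x,\qquad B_x=U_xT(\OO).
\]
Then $B_x$ is a bounded irreducible group, and $t^\nu B_xt^{-\nu}=B_{x+\nu}$ for $\nu\in X^\vee$. For a path $\delta$ and times $s\le s'$, put
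\[
B_\delta[s,s']=\bigcup_{s\le s_1\le\dots\le s_r\le s'}B_{\delta(s_1)}\cdots B_{\delta(s_r)},\qquad B_\delta=B_\delta[0,1],\qquad Z(\delta)=\ov{B_\delta\,t^{\mu_\delta}}.
\]
The union is directed, and it lies in $B_z$ for sufficiently antidominant $z$. So $Z(\delta)$ is a cycle of weight $\mu_\delta$. From the definition and \eqref{cocycle} we read off
\begin{gather}
\eps_i(Z(\delta))=\eps_i(\delta),\qquad Z(\delta*\eta)=\ov{Z(\delta)Z(\eta)},\label{basic}\\
Z(\delta)=B(\OO)t^{\mu_\delta}\iff\delta\text{ is almost dominant}.\label{almost}
\end{gather}

Suppose that $G$ is reductive and $\delta$ is a gallery with vertices $x_0,\dots,x_N$. Then $B_\delta=B_{x_0}\cdots B_{x_N}$, while $\pi(C_\delta)=U_{x_0}\cdots U_{x_{N}}[t^{\mu_\delta}]$ by \cite[Corollary 2.6]{To}. Thus $\ov{[Z(\delta)]}=\ov{\pi(C_\delta)}$. By Remark \ref{r:finite}, the statements below are then statements about $\ov{\pi(C_\delta)}$.

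The next two propositions are proved in Section \ref{s:proofs}.

\begin{prop}\label{p:exact}
If $\delta\to f_i\delta$ is an exact arrow, then $Z(\delta)\xrightarrow{i}Z(f_i\delta)$.
\end{prop}

\begin{prop}\label{p:unique}
The component of a tame path contains at most one dominant path.
\end{prop}

\begin{thm}\label{main}
Fix any generalised Cartan matrix, and let $\delta$ be an admissible path. Then $\Conn(\delta)$ has highest elements. They are exactly its almost dominant elements, and they all have the same endpoint $\lambda$. Moreover:
\begin{enumerate}
\item[a.] $Z(\delta)$ is an MV cycle in $\ZZ(\lambda)_{\mu_\delta}$.
\item[b.] The map $Z$ from admissible paths to $\ZZ$ is a morphism of crystals and of monoids.
\item[c.] It maps $\Conn(\delta)$ onto $\ZZ(\lambda)$, isomorphically if $\delta$ is globally integral.
\item[d.] Let $\Gamma$ be a set of admissible paths stable under the root operators. Each fibre of $Z|_\Gamma$ over $\ZZ(\lambda)$ is in bijection with the set of almost dominant paths in $\Gamma$ that end at $\lambda$.
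\item[e.] Two admissible paths have the same image if and only if they are equivalent.
\item[f.] For any tame path $\eta$, the cycle $Z(\eta)$ is an MV cycle if and only if $\Conn(\eta)$ contains an almost dominant path.
\end{enumerate}
\end{thm}

\begin{proof}
Call a path \emph{good} if $Z$ restricts to a morphism of crystals from its component to $\ZZ$.

By Proposition \ref{p:exact}, \eqref{basic} and \eqref{transfer}, a tame path is good as soon as one path in its component is sent to an MV cycle. An almost dominant path has a dominant endpoint, so by \eqref{almost} it is sent to an MV cycle. By \eqref{basic} and Proposition \ref{p:prod}, a concatenation of good paths is good. Hence admissible paths are good, which proves b.

Let $\delta$ be good. The crystals $\ZZ(\lambda)$ are connected, so $Z$ maps $\Conn(\delta)$ onto one of them. A path of $\Conn(\delta)$ is highest if and only if its image is $B(\OO)t^\lambda$. By \eqref{almost}, this happens if and only if it is almost dominant. This proves the opening assertions, part a and the surjectivity in c. It also proves f, since under either condition in f the path $\eta$ is good.

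Given $Z_0\in\ZZ(\lambda)$, choose a product of operators $\tilde e_i$ that takes it to $B(\OO)t^\lambda$. The same product of the $e_i$ maps the fibre over $Z_0$ bijectively onto the fibre over $B(\OO)t^\lambda$. This gives d, and shows that paths with the same image are equivalent. The converse in e follows from b and \eqref{almost}.

If $\delta$ is globally integral, then it is tame and the highest elements of $\Conn(\delta)$ are dominant. There is only one of them by Proposition \ref{p:unique}. Part d with $\Gamma=\Conn(\delta)$ now completes the proof of c.
\end{proof}

\begin{rem}\label{r:LS}
Let the Cartan matrix be symmetrisable. Littelmann \cite{Li} showed that the straight path to a dominant $\lambda$ generates the set of LS paths of shape $\lambda$, and that along these the local minima of the $\alpha_i$ are integers. This crystal is isomorphic to $B(\lambda)$ by \cite{Jo,Ka}. So part c gives $\ZZ(\lambda)\cong B(\lambda)$, and the morphism in b is surjective. By Example \ref{ex:int}, Theorem \ref{main} also contains \cite[Theorem 6.2]{To}.
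\end{rem}

\section{Moving root subgroups along a path}\label{s:proofs}
Fix $i$, and put $U^i_x=U_x\cap U^i(\KK)$. Then
\[
B_x=U^i_x\;x_i\bigl(t^{\lceil\la\alpha_i,x\ra\rceil}\OO\bigr)\;T(\OO).
\]
The adjoint action shows that $U^i_x$ is normalised by $T(\OO)$, by $x_i(c)$ if $\val c\ge\la\alpha_i,x\ra$, and by $y_i(c)$ if $\val c\ge-\la\alpha_i,x\ra$. The elements
\[
r_m=x_i(t^m)\,y_i(-t^{-m})\,x_i(t^m)=t^{m\av}r_0\qquad(m\in\mathbb Z)
\]
satisfy $r_mU^i_xr_m^{-1}=U^i_{\sigma_m x}$.

\begin{lem}\label{l:push}
Let $m\in\mathbb Z$. If $\la\alpha_i,\delta\ra\ge m$ on $[s,s']$, then $Y_{-m}B_\delta[s,s']\approx B_\delta[s,s']Y_{-m}$.
\end{lem}
\begin{proof}
It suffices to treat a single group $B_x$ with $\la\alpha_i,x\ra\ge m$. Let $b=u\,x_i(a)\,h\in B_x$, with $u\in U^i_x$ and $h\in T(\OO)$. For $c$ in a dense subset of $t^{-m}\OO$, the element $1+ac$ is a unit of $\OO$. For such $c$, \eqref{sl2} gives $y_i(c)b\in B_xY_{-m}$, because $y_i(c)$ normalises $U^i_x$. Thus $Y_{-m}B_x\subset\ov{B_xY_{-m}}$. Taking inverses gives the other inclusion.
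\end{proof}

\subsection{Proof of Proposition \ref{p:exact}}
Put $\eta=f_i\delta$, and let $h,m,p,q$ be as in \eqref{fi}. Let $\Omega=B_\delta[0,p]$ and $\Omega'=B_\delta[q,1]$. For $p\le s\le q$, let $N_s$ be the union of the products $U^i_{\delta(s_1)}\cdots U^i_{\delta(s_r)}$ with $p\le s_1\le\dots\le s_r\le s$.

On $(p,q]$ we have $\lceil h\rceil=m+1$. The group $x_i(t^{m+1}\OO)T(\OO)$ normalises all factors of $N_q$, so it can be moved to the right and absorbed in $\Omega'$. On $[p,q)$ we have $\lceil\la\alpha_i,\eta\ra\rceil=m$. The group $x_i(t^m\OO)T(\OO)$ normalises $U^i_{\eta(s)}=r_mU^i_{\delta(s)}r_m^{-1}$ for $p\le s\le q$, so it can be moved to the left and absorbed in $\Omega$. Since $B_\eta[q,1]=t^{-\av}\Omega't^{\av}$ and $r_m^{-1}t^{-\av}=r_{m+1}^{-1}$, we obtain
\begin{equation}\label{split}
B_\delta=\Omega\,N_q\,\Omega',\qquad B_\eta\,t^{-\av}=\Omega\,r_m\,N_q\,r_{m+1}^{-1}\,\Omega'.
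\end{equation}

By exactness, $h\ge m$ on $[0,p]$. So $\ov{Y_{-m}\Omega}=\ov{\Omega Y_{-m}}$ by Lemma \ref{l:push}. The first expression is stable under right multiplication by $x_i(t^m\OO)$, and the second under $Y_{-m}$. Hence this set is stable under $r_m$. In the same way, since $h\ge m+1$ on $[q,1]$, the set $\ov{\Omega'Y_{-m-1}}$ is stable under left multiplication by $r_{m+1}^{\pm1}$. Thus
\begin{equation}\label{absorb}
Y_{-m}\Omega\,r_m\approx Y_{-m}\Omega,\qquad r_{m+1}^{-1}\Omega'Y_{-m-1}\approx\Omega'Y_{-m-1}.
\end{equation}
Together with \eqref{split}, this gives
\begin{equation}\label{key}
Y_{-m}B_\delta Y_{-m-1}\ \approx\ Y_{-m}B_\eta\,t^{-\av}Y_{-m-1}.
\end{equation}

Since $h\ge m$ everywhere, Lemma \ref{l:push} turns the left side into $B_\delta Y_{-m-1}$. The right side equals $Y_{-m}B_\eta Y_{1-m}t^{-\av}$. Since $\la\alpha_i,\eta\ra\ge m-1$ everywhere, the same lemma turns it into $Y_{-m}B_\eta t^{-\av}$. Now multiply on the right by $t^{\mu_\delta}$ and use $Y_nt^{\mu_\delta}=t^{\mu_\delta}Y_{n+h(1)}$. The result is
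\[
Z(\delta)\,Y_{\ph_i(\delta)-1}\approx Y_{\eps_i(\delta)}\,Z(\eta).
\]
By \eqref{basic}, this is condition (ii) of Lemma \ref{l:arrow}.\qed

\subsection{Proof of Proposition \ref{p:unique}}
We fix a parametrisation and transport it by \eqref{fi}. Fix a dominant $\omega$. For $x\in\mathbb A$ and bounded $R\subset P_i(\KK)$ put
\[
\nu_x(R)=\inf\bigl(\val\la\xi,gv\ra+\la\wt v,x\ra\bigr),
\]
where $g\in R$, $\xi\in V_\omega^*$, and $v$ runs through the weight vectors of $V_\omega$. This depends only on $\ov R$. It does not change if $R$ is multiplied on the left by $P_i(\OO)$. Nor does it change if $R$ is multiplied on the right by $B_x$, or by $Y_n$ with $n\ge-\la\alpha_i,x\ra$. Moreover $\nu_x(Rt^{-\av})=\nu_{x-\av}(R)$ and $\nu_x(Rr_m)=\nu_{\sigma_mx}(R)$.

We claim that $\ell_s(\delta)=\nu_{\delta(s)}(B_\delta[0,s])$ is preserved by an exact arrow $\delta\to\eta=f_i\delta$. This is clear for $s\le p$. For $p<s\le q$, the argument for \eqref{split} gives
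\[
B_\delta[0,s]=\Omega N_sB_{\delta(s)},\qquad B_\eta[0,s]=\Omega\, r_mN_sr_m^{-1}B_{\eta(s)}.
\]
Since $Y_{-m}\subset P_i(\OO)$, the first relation in \eqref{absorb} yields
\[
\ell_s(\eta)=\nu_{\delta(s)}(\Omega r_mN_s)=\nu_{\delta(s)}(\Omega N_s)=\ell_s(\delta).
\]
For $s\ge q$, the proof of \eqref{key} applies with $[0,s]$ in place of $[0,1]$. Applying $\nu_{\delta(s)}$ to both sides proves the claim, because $h(s)\ge m+1$.

If $\delta$ is dominant, then $B_\delta[0,s]=B(\OO)$ and $\ell_s(\delta)=-\la\omega,\delta(s)\ra$. These numbers, for all $s$ and $\omega$, determine $\delta$.\qed

\section{Examples and non-examples in type C}\label{s:C}
Let $G=\mathrm{SO}(2n+1,\CC)$, so that $G^\vee=\mathrm{Sp}(2n,\CC)$ and $X=X^\vee=\mathbb Z^n$. The positive roots are $\epsilon_j$ and $\epsilon_j\pm\epsilon_k$ for $j<k$. The simple ones are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\alpha_n=\epsilon_n$. Put $\omega_k=\epsilon_1+\dots+\epsilon_k$.

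\subsection{Blocks}
A \textbf{block} is a path $0\to x\to\mu$ made of two segments and given by a word of length $n$. The $j$-th letter prescribes the $j$-th coordinates of $x$ and $\mu$:
\[
\begin{array}{c|ccccc}
\text{letter}&+&-&0&\sL&\sR\\\hline
x&1/2&-1/2&0&-1/2&1/2\\
\mu&1&-1&0&0&0
\end{array}
\]
The galleries of fundamental type $\omega_k$ are the blocks with $k$ non-zero letters, an even number of which lie in $\{\sL,\sR\}$. Indeed, for $k\ge2$ the walls through the vertex $\omega_k/2$ form a system of type $D_k\times B_{n-k}$. Hence every torus fixed point of the Bott--Samelson resolutions of $X_\lambda$ used in \cite{To} is a concatenation of blocks. So is every readable gallery.

Let $z$ stand for any of $0,\sL,\sR$. By \eqref{fi}, the operator $f_i$ with $i<n$ acts on the letters in positions $i,i+1$ by
\begin{equation}\label{moves}
({+}\,z)\mapsto(z\,{+}),\qquad(z\,{-})\mapsto({-}\,z),\qquad({+}\,{-})\mapsto(\sL\,\sR)\mapsto({-}\,{+}),
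\end{equation}
and kills all other pairs. The operator $f_n$ changes a final $+$ to $-$ and kills all other blocks. The minimum of a simple root is non-integral only for the pairs $(\sL\,0)$ and $(0\,\sR)$. These do not occur in \eqref{moves}, so blocks are tame.

Delete all letters $\pm$ from a block $\delta$, and then cancel adjacent pairs $\sL\sR$ as long as possible. We call what remains the \textbf{reduced word} of $\delta$. Let $\delta^\flat$ be the block obtained from $\delta$ by changing every uncancelled $\sL$ or $\sR$ to $0$. For a concatenation of blocks, define $\delta^\flat$ block by block.

\begin{thm}\label{typeC}
Let $\delta$ be any concatenation of blocks, with vertices $x_0,\dots,x_N$. Then $\Conn(\delta)$ has a unique highest element $\delta^+$. Put $\lambda=\mu_{\delta^+}$.
\begin{enumerate}
\item[a.] The map $\eta\mapsto Z(\eta^\flat)$ is an isomorphism of crystals $\Conn(\delta)\to\ZZ(\lambda)$, and $Z(\delta^\flat)\subset Z(\delta)$.
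\item[b.] The following are equivalent.
\begin{enumerate}
\item[(i)] $Z(\delta)\in\ZZ(\lambda)$.
\item[(ii)] $Z(\delta)=Z(\delta^\flat)$.
\item[(iii)] Let $1\le k\le n$, and let $\beta_1,\dots,\beta_r$ be positive roots with $\mathfrak g_{\beta_1}\cdots\mathfrak g_{\beta_r}v_{\omega_k}\ne0$ in $V_{\omega_k}=\bigwedge^k\CC^{2n+1}$. Then for all $0\le j_1\le\dots\le j_r\le N$,
\[
\sum_{l=1}^r\lceil\la\beta_l,x_{j_l}\ra\rceil\ \ge\ -\la\omega_k,\lambda-\mu_\delta\ra .
\]
\end{enumerate}
\item[c.] If $\delta$ is a single block, then $Z(\delta)$ is an MV cycle, of whatever type, if and only if no $\sL$ in the reduced word has a non-zero letter anywhere to its right.
\end{enumerate}
\end{thm}

\begin{proof}
First let $\delta$ be a block. The root operators preserve its reduced word $w$. By \eqref{moves}, a highest block has no letter $-$, has all letters $+$ at the beginning, and has no adjacent pair $\sL\sR$. So $\delta^+={+}\cdots{+}\,w$ is the only highest element of $\Conn(\delta)$. It fails to be almost dominant exactly when some $\epsilon_j\pm\epsilon_k$, with $j<k$, takes the value $-1$ at its middle vertex. This means that the $j$-th letter is $\sL$ and the $k$-th is non-zero. Part c now follows from Theorem \ref{main}f.

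The moves \eqref{moves} do not affect which of the other letters are cancelled, and an adjacent pair $\sL\sR$ always cancels. Hence $\flat$ is a morphism of crystals. It maps $\Conn(\delta)$ isomorphically onto $\Conn(\delta^\flat)$, because $\Conn(\delta)$ has only one highest element. The highest element of $\Conn(\delta^\flat)$ is the dominant block ${+}\cdots{+}\,0\cdots0$. The pairs $(\sL\,0)$ and $(0\,\sR)$ cannot occur in this component, since all letters $\sL,\sR$ cancel there. So $\delta^\flat$ is globally integral and admissible.

A root varies by at most $1$ along each segment of a block, so $B_\delta=B_0B_xB_\mu$. The group $U_x$ is the product of its root subgroups in any order. Therefore
\[
B_\delta=B_0\cdot\prod_{\beta\in\Phi^+,\ \la\beta,x\ra=-1}\exp(\mathfrak g_\beta\otimes t^{-1}\OO)\cdot B_\mu .
\]
Passing to $\delta^\flat$ sets some coordinates of $x$ to zero, which can only remove factors from this product. So $Z(\delta^\flat)\subset Z(\delta)$.

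For a concatenation, the inclusion follows from \eqref{basic}. On $\Conn(\delta)$ the map $\flat$ is the restriction of a tensor product of isomorphisms, so it is an isomorphism onto $\Conn(\delta^\flat)$. Theorem \ref{main}c, applied to $\delta^\flat$, gives part a and the uniqueness of $\delta^+$.

It remains to prove b. By Theorem \ref{t:crystal}a, $Z(\delta^\flat)$ is a component of $F^\lambda_{\mu_\delta}$, and it lies in the irreducible set $Z(\delta)$. So each of (i) and (ii) is equivalent to $Z(\delta)\subset F^\lambda_{\mu_\delta}$. It suffices to test this for $\omega=\omega_1,\dots,\omega_n$, since these generate the dominant weights and $v_\omega\otimes v_{\omega'}$ generates $V_{\omega+\omega'}$. The condition is thus
\[
U_{x_0}\cdots U_{x_N}v_{\omega_k}\subset V_{\omega_k}\otimes t^{-\la\omega_k,\lambda-\mu_\delta\ra}\OO\qquad(1\le k\le n).
\]
By the exponential and logarithm series, the $\OO$-span of the operators in $U_x$ is the unital $\OO$-algebra generated by $\mathfrak u_x$. Hence the left side has the same $\OO$-span as the spaces $t^{\sum\lceil\la\beta_l,x_{j_l}\ra\rceil}\mathfrak g_{\beta_1}\cdots\mathfrak g_{\beta_r}v_{\omega_k}$. This gives (iii).
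\end{proof}

If $\delta$ is an admissible concatenation of blocks, then (i) holds throughout $\Conn(\delta)$. So $Z$ itself is an isomorphism $\Conn(\delta)\to\ZZ(\lambda)$, whether or not $\delta$ is globally integral.

\subsection{Examples}
\begin{ex}
Consider the galleries of fundamental type $\omega_k$, and let $l=k-2j\ge0$ with $j\ge1$. A component of highest weight $\omega_l$ (where $\omega_0=0$) is given by a reduced word of length $n-l$ with $2j$ non-zero letters. By Theorem \ref{typeC}c, it yields MV cycles exactly when all these letters, except possibly the last, are $\sR$.

There are $2\binom{n-l}{2j}$ such components. Only one of them has a dominant highest element, so the others are neither readable nor integral in the sense of \cite{BGL}. For $n=k=2$, seven of the eight galleries give MV cycles. The eighth, $(\sL\sL)$, is the non-example of \cite[\S8]{To}.
\end{ex}

\begin{ex}\label{ex:question}
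Torres \cite[\S3.3]{To} asks whether $\delta\mapsto\ov{\pi(C_\delta)}$ identifies the crystal generated by any dominant gallery $\gamma$ with $\ZZ(\mu_\gamma)$. By Theorem \ref{main} it does if $\gamma$ is globally integral. With the gallery operators \eqref{fi}, it does not in general.

Let $n=2$ and $\gamma=({+}{+})*(\sL\sL)$. Its vertices are $0,\frac12\omega_2,\omega_2,\frac12\omega_2,\omega_2$, so it is dominant. All root operators kill $(\sL\sL)$, so $\Conn(\gamma)$ contains $\delta=({-}{-})*(\sL\sL)$. At the vertex $-\frac32\omega_2$ of $\delta$, the root $\beta=\epsilon_1+\epsilon_2$ takes the value $-3$. We have $\mathfrak g_\beta v_{\omega_1}\ne0$ and $\la\omega_1,\omega_2-\mu_\delta\ra=2$. So (iii) fails, and $\ov{\pi(C_\delta)}\notin\ZZ(\omega_2)$.
\end{ex}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:dim}]
Let $P'=P_i/N$ and $B'=B/N$. These groups $B'$ are cofinal among the quotients of $B$, and the dimensions in question do not decrease as $N$ shrinks. The morphism $B'(\OO)\backslash B'(\KK)\to P'(\OO)\backslash P'(\KK)$ is injective, so it preserves the dimension of subvarieties. This proves the first assertion.

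a. The image of $\ov{P_i(\OO)R}$ lies in the closure of the image of $R$. The one-dimensional group $y_i(\CC t^n)$ acts algebraically on $P'(\OO)\backslash P'(\KK)$.

b. The images of the sets $S_\mu$ in $P'(\OO)\backslash P'(\KK)$ are disjoint and locally closed, being the preimages of the semi-infinite orbits for $L_i$. Let $\mu'$ be the weight of $Z'$. The closure of the image of $Z'$ is an irreducible variety, and the image of $S_{\mu'}$ meets it in a dense open subset. The image of $Z$ lies in the complement of this subset.

c. A polynomial that vanishes on $Z$ but not on $Z'$ comes from $B'(\KK)$ for all small enough $N$. The closures of the images of $Z$ and $Z'$ in $B'(\KK)$ are then distinct, irreducible and stable under $B'(\OO)$. On the part of weight $\mu$, the quotient map by $B'(\OO)$ is a trivial bundle. So their images in $B'(\OO)\backslash B'(\KK)$ are distinct closed irreducible varieties, one inside the other.
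\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bdd}]
We first show that an element $x\in\mathfrak g_\beta$, with $\beta\in\Phi^+$, is zero if it kills every $v_\omega$. This is clear for simple $\beta$. Otherwise each $[\mathbf f_i,x]$ also kills every $v_\omega$, so it vanishes by induction on the height. Then $x=0$ by \cite[Lemma 1.5]{Kac}.

Now let $b=u\,t^\mu h\in F^\lambda_\mu$, with $u=\exp\sum x_\beta$ and $h\in T(\OO)$. All coordinates of $uv_\omega$ have valuation at least $-\la\omega,\lambda-\mu\ra$. The coordinate along $v_\omega$ is $1$, so $\la\omega,\lambda-\mu\ra\ge0$ for all dominant $\omega$. Hence $\mu\le\lambda$.

The component of $uv_\omega$ of weight $\beta-\omega$ is $x_\beta v_\omega$ plus a polynomial, with complex coefficients, in the $x_\gamma$ of smaller height. By the first paragraph, $x_\beta$ is a $\CC$-linear function of finitely many of the vectors $x_\beta v_\omega$. Induction on the height therefore bounds the valuation of each $x_\beta$, uniformly in $b$. For $\lambda=\mu$ it gives $x_\beta\in\mathfrak g_\beta\otimes\OO$, so $F^\lambda_\lambda=B(\OO)t^\lambda$. Finally, if $\lambda$ is dominant then $t^\lambda$ satisfies all of \eqref{bound}.
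\end{proof}

\end{document}
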